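\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}_s}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{On the analyticity of convex solutions of fractional Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fractional Monge--Amp\`ere and $k$-Hessian operators are infima of affine
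images of the fractional Laplacian. Such an infimum need not be differentiable,
and the regularity theory has stopped at the Evans--Krylov class
$C^{2s+\alpha}$, with $\alpha$ small.

We prove that Lipschitz convex solutions whose graphs contain no line gain $2s$
derivatives over the right-hand side, at every order, and are real analytic when
the right-hand side is. We also prove that the solution of the standard problem
in the whole space is always convex. The central point is that, on a convex
function, the infimum is attained at a single nondegenerate matrix.
\end{abstract}

\maketitle

\section{Introduction}

Hessian equations $F(D^2u)=g$, with $F=\det^{1/n}$ or more generally
$F=\sigma_k^{1/k}$, are the model examples of concave fully nonlinear equations,
see \cite{CNS}. When $g$ is analytic, the way from a weak solution to an analytic
one has three steps.
\begin{enumerate}
\item[(a)] By concavity and homogeneity, $F(D^2u)$ is the infimum of
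$\tr(MD^2u)$ over the matrices $M$ in the range of $DF$. A priori bounds confine
the relevant $M$ to a compact set of positive definite matrices.

\item[(b)] The Evans--Krylov theorem then gives $u\in C^{2,\alpha}$ for some small
$\alpha$.

\item[(c)] The infimum is attained only at $M=DF(D^2u)$, an analytic function of
the Hessian. The equation can therefore be differentiated. Schauder theory gives
smoothness, and the theorems of Hopf and Morrey give analyticity.
\end{enumerate}
Step (c) does not follow from the other two. A uniformly elliptic Bellman equation
with constant coefficients can have a solution whose Hessian has any prescribed
H\"older exponent and no better \cite{FR}.

\medskip

We are concerned with step (c) for the nonlocal versions of these equations. Let
$n\geq2$ and $1/2<s<1$. For a positive definite matrix $M$, set
\[
L_Mu(x)=\frac12\int_{\R^n}\big(u(x+y)+u(x-y)-2u(x)\big)K_M(y)\,dy,
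\qquad
K_M(y)=\frac{(\det M)^{-1/2}}{\langle M^{-1}y,y\rangle^{\frac{n+2s}{2}}},
\]
and, for a set $\M$ of such matrices,
\begin{equation}\label{operator}
\F u(x)=\inf_{M\in\M}L_Mu(x).
\end{equation}
The choice $\M=\{\det M=1\}$ gives the fractional Monge--Amp\`ere operator of
Caffarelli and Charro \cite{CC}. They solved the problem
\begin{equation}\label{global}
\F u=u-\phi\quad\text{in }\R^n,
\end{equation}
for convex $\phi$ asymptotic to a cone, and showed that the operator is locally
uniformly elliptic on the solution. The nonlocal Evans--Krylov theorem
\cite{CS2,Serra} then yields $u\in C^{2s+\alpha}$. They also observed that every
concave Hessian operator has an analogue of the form \eqref{operator}.

Taking for $\M$ the image of the G\aa rding cone under $D\sigma_k^{1/k}$ gives the
fractional $k$-Hessian operator. Wu \cite{Wu} proved its strict ellipticity for
$k=2$, and Gan and Jiao \cite{GJ} proved it for all $k$ on solutions assumed to be
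convex. See \cite{CGS} for recent work on $k=2$, \cite{JS} for the obstacle problem,
and \cite{CS3} for a different nonlocal Monge--Amp\`ere operator.

These results concern steps (a) and (b). To our knowledge, it has remained open
whether solutions are smooth, even for $k=n$. The known nonlocal results on
smoothness and analyticity \cite{BFV,Blatt,Yu} treat equations that depend smoothly
on $u$ to begin with. This is not the case for \eqref{operator}. The function
$M\mapsto L_Mu(x)$ is not linear, and it can have several minimizers even when $u$
is smooth and $\F u(x)>0$ (Appendix~\ref{app.two}).

In this paper we carry out step (c). We shall prove that:
\begin{itemize}
\item[(i)] On a convex function the minimizing matrix is unique and nondegenerate.
\item[(ii)] Convex solutions have Schauder regularity of every order.
\item[(iii)] Convex solutions of analytic equations are analytic.
\item[(iv)] The solution of \eqref{global} is convex, so that (i)--(iii) apply to it.
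\end{itemize}

Let us describe the hypotheses. The function $F$ is defined on the cone $\Sy_+$ of
positive definite matrices, and we assume:
\begin{itemize}
\item[(H1)] $F$ is smooth, positive, concave, homogeneous of degree one, and
invariant under orthogonal conjugation.
\item[(H2)] $W\mapsto F(W^{-1})$ is convex.
\item[(H3)] $F(I+t\,e\otimes e)\to\infty$ as $t\to\infty$, for unit vectors $e$.
\end{itemize}
The set $\M$ in \eqref{operator} is any set with
\begin{equation}\label{sandwich}
DF(\Sy_+)\subset\M\subset\K:=\big\{M=M^t:\ \tr(MW)\geq F(W)\ \text{for all }
W\in\Sy_+\big\}.
\end{equation}
This covers the fractional Monge--Amp\`ere operator and all the fractional
$k$-Hessian operators (Appendix~\ref{app.examples}). We denote by $\C$ the class of
convex, globally Lipschitz functions on $\R^n$ that are not affine on any line.

\begin{theorem}\label{thm.interior}
Let $\Omega\subset\R^n$ be open and let $u\in\C$ be a viscosity solution of
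$\F u=g(x,u)$ in $\Omega$.
\begin{enumerate}
\item If $g\in C^{m+\beta}_\loc(\Omega\times\R)$, where $m\geq0$ is an integer,
$0<\beta<1$ and $2s+\beta\neq2$, then $u\in C^{m+\beta+2s}_\loc(\Omega)$. In
particular, $u$ is smooth if $g$ is smooth.
\item If $F$ and $g$ are real analytic, then $u$ is real analytic in $\Omega$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm.global}
For every $\phi\in\C$, problem \eqref{global} has exactly one viscosity solution $u$
with $u-\phi$ bounded. This solution belongs to $\C\cap C^2(\R^n)$. It is smooth in
every open set where $\phi$ is smooth. If $F$ is real analytic, it is real analytic
in every open set where $\phi$ is.
\end{theorem}

In particular, the solutions constructed in \cite{CC} are convex, and they are smooth
or analytic wherever the datum is. We make no claim about higher regularity of
nonconvex solutions.

Several ingredients are borrowed. The exclusion of degenerate matrices by a lower
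bound along lines is the mechanism of \cite{CC}. Condition (H2) is that of Alvarez,
Lasry and Lions \cite{ALL}. Convexity of a value function with linear dynamics and
convex cost is a classical principle of control theory. For analyticity we use the
parameter trick of Angenent \cite{An}, in the localized form of Escher, Pr\"uss and
Simonett \cite{EPS}.

\medskip

Section~\ref{sec.prelim} fixes notation and contains steps (a) and (b) for convex
solutions. Section~\ref{sec.key} proves the key result, the nondegeneracy of the
optimal matrix. The two parts of Theorem~\ref{thm.interior} are proved in
Sections~\ref{sec.schauder} and~\ref{sec.analytic}, and Theorem~\ref{thm.global} in
Section~\ref{sec.existence}.

\section{Notation and preliminaries}\label{sec.prelim}

We write $\Sy$ for the space of symmetric matrices, with
$\langle M,W\rangle=\tr(MW)$. The gradient of a function on $\Sy$ is an element of
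$\Sy$, and its Hessian is a self-adjoint operator on $\Sy$. For noninteger
$\gamma>0$, $C^\gamma$ is the usual H\"older space. The letter $\beta$ always denotes
a number in $(0,1)$ with $2s+\beta\neq2$. We set $S=\partial B_1$ and
\[
\delta(u,x,y)=u(x+y)+u(x-y)-2u(x),\qquad
\Delta_zu(x)=\int_0^\infty\frac{\delta(u,x,rz)}{r^{1+2s}}\,dr .
\]
For any square matrix $A$ with $AA^t=M$,
\begin{equation}\label{formulas}
L_Mu(x)=\frac12\int_{\R^n}\frac{\delta(u,x,Ay)}{|y|^{n+2s}}\,dy
=\frac12\int_S\Delta_{A\omega}u(x)\,d\omega
=\frac12\int_S\Delta_\omega u(x)\,K_M(\omega)\,d\omega .
\end{equation}
Computing $\int_{|y|>1}K_M$ in two ways gives
\[
\mu(M):=\int_SK_M(\omega)\,d\omega=\int_S|M^{1/2}\omega|^{2s}\,d\omega\geq c\,\|M\|^s .
\]
We use the notion of solution of \cite{CS1}.

\begin{definition}
Let $u$ be continuous on $\R^n$ with at most linear growth. It is a viscosity
subsolution of $\F u=G$ in $\Omega$ if the following holds. Whenever
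$\overline B_r(x)\subset\Omega$ and $\psi\in C^2(\overline B_r(x))$ satisfies
$\psi(x)=u(x)$ and $\psi>u$ elsewhere in this ball, the function $v$ equal to $\psi$
in the ball and to $u$ outside satisfies $\F v(x)\geq G(x)$. Supersolutions are
defined by reversing both inequalities. A solution is both.
\end{definition}

\begin{lemma}\label{lem.compact}
\begin{enumerate}
\item The set $\K$ is closed and convex and contains $DF(\Sy_+)$. Its bounded subsets
are relatively compact in $\Sy_+$.
\item If $u\in\C$, there is an affine function $\ell$ such that $u-\ell\to\infty$ at
infinity. Hence, for $x$ in a given compact set, there is $\rho>0$ with
$\delta(u,x,y)\geq1$ for $|y|\geq\rho$, and
\begin{equation}\label{coercive}
L_Mu(x)\geq\frac{\rho^{-2s}}{4s}\,\mu(M)\qquad\text{for all }M\in\Sy_+ .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\K$ is an intersection of closed half-spaces. By (H1),
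$F(W')\leq\langle DF(W),W'\rangle$ for all $W,W'\in\Sy_+$, so $DF(W)\in\K$. Let
$M\in\K$ with $\tr M\leq R$. By (H3) there is $t=t(R)>0$ with
$F(I+t\,e\otimes e)\geq R+1$ for all $e\in S$. Testing $M$ against this matrix gives
$\langle Me,e\rangle\geq1/t$.

If the subgradients of $u$ lay in a hyperplane, $u$ would be affine in the normal
direction. So their convex hull has an interior point $p$, and
$u(x)-p\cdot x\geq c|x|-C$. The rest follows from $\delta(u,x,y)\geq0$ and the
homogeneity of $K_M$.
\end{proof}

We shall use the following standard bound, valid for integers $l\geq0$ uniformly in
$\omega\in S$:
\begin{equation}\label{mapping}
\|\Delta_\omega v\|_{C^{l+\beta}(\R^n)}\leq C\|v\|_{C^{l+2s+\beta}(\R^n)} .
\end{equation}
It suffices to check it for $l=0$. With $d=|x-x'|$, the difference
$\delta(v,x,y)-\delta(v,x',y)$ is $O(d\,|y|^{2s+\beta-1})$. It is also
$O(|y|^{2s+\beta})$ if $2s+\beta<2$, and $O(d^{2s+\beta-2}|y|^2)$ if $2s+\beta>2$.
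One uses the first bound for $|y|>d$ and the second for $|y|\leq d$.

To localize near a point, which we take as the origin, we choose
$\overline B_{4r}\subset\Omega$ and $\chi\in C_c^\infty(B_{4r})$ with $\chi=1$ in
$B_{3r}$. With $v=\chi u$, we have for $x\in B_{3r}$
\begin{equation}\label{localize}
L_Mu(x)=L_Mv(x)+E(x,M),\qquad
E(x,M)=\int_{\R^n}(1-\chi(y))\,u(y)\,K_M(y-x)\,dy .
\end{equation}
Since $u$ grows linearly and $2s>1$, $E$ is real analytic in $B_{3r}\times\Sy_+$.

Next we state two known results. In both, the kernels are even in $y$ and lie between
$\lambda|y|^{-n-2s}$ and $\Lambda|y|^{-n-2s}$.

\begin{theorem}[{\cite[Theorem 1.1]{Serra}}]\label{thm.serra}
There is $\bar\alpha=\bar\alpha(n,s,\lambda,\Lambda)>0$ with the following property.
Let $0<\alpha<\bar\alpha$ with $2s+\alpha\notin\mathbb N$, and let
$\sup_a\|c_a\|_{C^\alpha(B_1)}<\infty$. If $v\in C^\alpha(\R^n)$ is a viscosity
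solution of
\[
\inf_a\Big(\int\delta(v,x,y)K_a(y)\,dy+c_a(x)\Big)=0\quad\text{in }B_1,
\]
then $v\in C^{2s+\alpha}(B_{1/2})$.
\end{theorem}

\begin{theorem}[{\cite[Section 2.5]{FRRO}}]\label{thm.linear}
Assume that $|k(x,y)-k(x',y)|\leq\Lambda|x-x'|^\beta|y|^{-n-2s}$ for $x,x'\in B_1$.
If $w\in C^{2s+\beta}(\R^n)$ and $\int\delta(w,x,y)k(x,y)\,dy=R(x)$ in $B_1$, then
\[
\|w\|_{C^{2s+\beta}(B_{1/2})}\leq C(n,s,\beta,\lambda,\Lambda)
\big(\|w\|_{C^\beta(\R^n)}+\|R\|_{C^\beta(B_1)}\big).
\]
\end{theorem}

\begin{lemma}\label{lem.classical}
Let $u\in\C$ be a viscosity solution of $\F u=G$ in $\Omega$, with
$G\in C^\beta_\loc(\Omega)$. Then every point of $\Omega$ has a neighborhood in which
$u\in C^{2s+\alpha}$ for some $\alpha>0$, and the equation holds pointwise.
\end{lemma}

\begin{proof}
Fix a ball $B\Subset\Omega$ and $x\in B$, and let $\ell$ be a supporting affine
function of $u$ at $x$. For small $r$, let $v_r(y)=\ell(y)-|y-x|^2$ in $B_r(x)$ and
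$v_r=u$ outside. Since $u$ is a supersolution, there is $M_r\in\M$ with
\[
G(x)+r\geq L_{M_r}v_r(x)
=\frac12\int_{|y|\geq r}\delta(u,x,y)K_{M_r}(y)\,dy-\frac{r^{2-2s}}{2-2s}\,\mu(M_r).
\]
As in \eqref{coercive}, the integral term is at least $c\,\mu(M_r)$. Therefore
$\|M_r\|\leq R$ for small $r$, with $R$ independent of $x\in B$. Let $\mathcal Q$ be
the closure of $\M\cap\{\|M\|\leq R\}$, a compact subset of $\Sy_+$. Letting $r\to0$
and using Fatou's lemma, we find that
\begin{equation}\label{pointwise.super}
\text{for every $x\in B$ there is $M\in\mathcal Q$ with }L_Mu(x)\leq G(x).
\end{equation}
Thus $u$ is a viscosity supersolution of $\inf_{M\in\mathcal Q}L_Mu=G$ in $B$. It is
also a subsolution, because $L_Mv(x)$ is continuous in $M$ for each test function
$v$. By \eqref{localize}, Theorem~\ref{thm.serra} applies to $\chi u$ and gives the
regularity.

By Alexandrov's theorem, $u$ can be touched from above by a paraboloid at almost every
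$x$. Shrinking the ball in the definition of subsolution, we get $L_Mu(x)\geq G(x)$
for all $M\in\M$ at such points, and by continuity at all points. Together with
\eqref{pointwise.super}, this gives $\F u=G$.
\end{proof}

\section{Nondegeneracy of the optimal matrix}\label{sec.key}

Throughout this section, $u\in\C$ is of class $C^{2s+\alpha}$ near a fixed point $x$,
and
\[
j(M)=L_Mu(x).
\]
By \eqref{formulas}, $j$ is smooth on $\Sy_+$. Everything that follows rests on the
next result.

\begin{theorem}\label{thm.key}
The function $j$ has a unique minimizer $M$ in $\K$. The matrix $W=Dj(M)$ is positive
definite, and
\begin{equation}\label{EL}
M=DF\big(Dj(M)\big).
\end{equation}
In particular $M\in\M$ and $\F u(x)=j(M)$. Moreover, the linearization of \eqref{EL},
\begin{equation}\label{linearization}
H\longmapsto H-D^2F(W)\,D^2j(M)\,H,
\end{equation}
is an invertible map of $\Sy$.
\end{theorem}

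It helps to look first at the local case. There $j(M)=\langle M,D^2u(x)\rangle$ is
linear, so \eqref{EL} is the explicit formula $M=DF(D^2u(x))$ and
\eqref{linearization} is the identity. In the nonlocal case \eqref{EL} is a true
equation for $M$, and $j$ is in general not convex. What survives is convexity in the
square root of $M$: the set of admissible square roots is convex, and $j$ is strongly
convex in this variable. These are the two propositions below.

\begin{proposition}\label{prop.set}
The set $\A=\{A\in\Sy_+:\ A^2\in\K\}$ is convex.
\end{proposition}

\begin{proposition}\label{prop.strong}
Let $M\in\Sy_+$. Then $Dj(M)$ is positive definite. For every square matrix $T\neq0$,
with $H=TM+MT^t$,
\begin{equation}\label{strong}
\frac{d^2}{d\tau^2}\Big|_{\tau=0}\,j\big((I+\tau T)M(I+\tau T)^t\big)
=\langle D^2j(M)H,H\rangle+2\langle Dj(M),TMT^t\rangle>0 .
\end{equation}
\end{proposition}

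\begin{proof}[Proof of Theorem~\ref{thm.key}]
1. A minimizer exists by Lemma~\ref{lem.compact}. Let $A_0\neq A_1$ belong to $\A$ and
set $A_t=(1-t)A_0+tA_1$, which lies in $\A$ by Proposition~\ref{prop.set}. Apply
\eqref{strong} at $A_t^2$ with $T=(A_1-A_0)A_t^{-1}$. It shows that
$t\mapsto j(A_t^2)$ is strictly convex, so the minimizer $M$ is unique.

\medskip
2. The matrix $W=Dj(M)$ is positive definite by Proposition~\ref{prop.strong}. Since
$\K$ is convex and contains $DF(W)$, minimality gives
\[
\langle W,M\rangle\leq\langle W,DF(W)\rangle=F(W).
\]
Hence the nonnegative function $W'\mapsto\langle M,W'\rangle-F(W')$ vanishes at $W$.
Its gradient vanishes there, which is \eqref{EL}.

\medskip
3. Consider the following operators on $\Sy$:
\[
P=-D^2F(W),\qquad \Xi Y=W^{-1}YM+MYW^{-1}.
\]
We have $\langle\Xi Y,Y\rangle=2\tr(MYW^{-1}Y)>0$ for $Y\neq0$, so $\Xi$ is
invertible. We claim that
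\begin{equation}\label{PXi}
0\leq\langle PY,Y\rangle\leq\langle\Xi Y,Y\rangle\qquad\text{for all }Y\in\Sy .
\end{equation}
The first inequality is the concavity of $F$. For the second, the curve
$W_\tau=(W^{-1}-\tau W^{-1}YW^{-1})^{-1}$ has velocity $Y$ and acceleration
$2YW^{-1}Y$ at $\tau=0$. By (H2), $F(W_\tau)$ is convex in $\tau$. Since $DF(W)=M$,
its second derivative at $0$ is $-\langle PY,Y\rangle+\langle\Xi Y,Y\rangle$.

Now let $H$ be in the kernel of \eqref{linearization}. With $X=D^2j(M)H$, this means
$H=-PX$, and so
\[
\langle D^2j(M)H,H\rangle=-\langle PX,X\rangle .
\]
Let $Y=\Xi^{-1}H$. By the Cauchy--Schwarz inequality for $P$ and by \eqref{PXi},
\[
\langle\Xi Y,Y\rangle=-\langle PX,Y\rangle
\leq\langle PX,X\rangle^{1/2}\langle\Xi Y,Y\rangle^{1/2},
\]
that is, $\langle\Xi Y,Y\rangle\leq\langle PX,X\rangle$. Finally, take $T=W^{-1}Y$.
Then $TM+MT^t=\Xi Y=H$ and $2\langle W,TMT^t\rangle=\langle\Xi Y,Y\rangle$. The
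quantity in \eqref{strong} is therefore
\[
-\langle PX,X\rangle+\langle\Xi Y,Y\rangle\leq0 .
\]
This forces $T=0$, and hence $H=0$.
\end{proof}

\subsection{Proof of Propositions \ref{prop.set} and \ref{prop.strong}}

\begin{proof}[Proof of Proposition~\ref{prop.set}]
Let $A=t_0A_0+t_1A_1$ be a convex combination of $A_0,A_1\in\A$. We must show that
$\langle A^2,W\rangle\geq F(W)$ for every $W\in\Sy_+$.

Work in an eigenbasis of $A$. The diagonal part of $W$ is an average of orthogonal
conjugates of $W$. Replacing $W$ by it leaves $\langle A^2,W\rangle$ unchanged and
does not decrease $F(W)$. So we may assume that $W$ commutes with $A$.

Let $Z=WA\in\Sy_+$ and $W_i=Z^{1/2}A_i^{-1}Z^{1/2}$. Then
\[
t_0W_0^{-1}+t_1W_1^{-1}=Z^{-1/2}AZ^{-1/2}=W^{-1}.
\]
The matrix $A_i^{-1/2}ZA_i^{-1/2}$ has the same eigenvalues as $W_i$. Testing
$A_i^2\in\K$ against it gives $\tr(ZA_i)\geq F(W_i)$. Using (H2) in the last step,
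\[
\langle A^2,W\rangle=\tr(ZA)=\sum_it_i\tr(ZA_i)\geq\sum_it_iF(W_i)\geq F(W).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.strong}]
Let $\Theta(z)=\Delta_zu(x)$. This function is finite, convex and homogeneous of degree
$2s$. By Lemma~\ref{lem.compact}, it is positive for $z\neq0$. Let $\gamma_M$ be the
density of the centered Gaussian with covariance $M$. By \eqref{formulas} and polar
coordinates,
\[
j(M)=c_0\int_{\R^n}\Theta(z)\,\gamma_M(z)\,dz,\qquad c_0=c_0(n,s)>0 .
\]
The distribution $D^2\Theta$ is a measure with positive semidefinite values. We claim
that, for $e\in S$ and $M_\tau=(I+\tau T)M(I+\tau T)^t$,
\begin{equation}\label{two.bounds}
\langle Dj(M)e,e\rangle\geq\frac{c_0}{2}\int\gamma_M\,\langle D^2\Theta\,e,e\rangle,
\qquad
\frac{d^2}{d\tau^2}\Big|_{\tau=0}j(M_\tau)\geq
c_0\int\gamma_M\,\langle D^2\Theta\;Tz,Tz\rangle .
\end{equation}
Both hold with equality when $\Theta$ is replaced by a mollification. The first
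follows from $D_M\gamma_M=\frac12D_z^2\gamma_M$, and the second from
$\int\Theta\,\gamma_{M_\tau}=\int\Theta(z+\tau Tz)\gamma_M(z)\,dz$. As the
mollification is removed, the left-hand sides converge, because the derivatives can be
placed on the Gaussian. The right-hand sides are lower semicontinuous under weak
convergence of measures. This proves \eqref{two.bounds}.

If the first integral in \eqref{two.bounds} vanished, $\Theta$ would be affine on the
line $\R e$. This is impossible, since $\Theta(0)=0$ and $\Theta>0$ elsewhere.

Suppose that the second integral vanishes. Since $D^2\Theta\geq0$, the vector measure
$D^2\Theta\;Tz$ is zero. Differentiating Euler's identity gives
$D^2\Theta\,z=(2s-1)\nabla\Theta$ in the sense of distributions. Hence
\[
(2s-1)\,\langle\nabla\Theta,Tz\rangle=\langle z,D^2\Theta\;Tz\rangle=0 .
\]
As $2s>1$, we have $\langle\nabla\Theta,Tz\rangle=0$. Differentiating this identity,
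\[
0=D^2\Theta\;Tz+T^t\nabla\Theta=T^t\nabla\Theta .
\]
So $\Theta$ is constant on the range of $T$, and therefore $T=0$.
\end{proof}

\section{Higher regularity of convex solutions}\label{sec.schauder}

The linearized equation has coefficients that are only as regular as $L_Mu$. The gain
comes from applying Theorem~\ref{thm.key} to convex combinations of translates of $u$,
which are again in $\C$.

\begin{proposition}\label{prop.gain}
Let $l\geq0$ be an integer, and let $\kappa=1$, or else $0<\kappa<1-\beta$ with
$2s+\beta+\kappa\neq2$. Let $u\in\C\cap C^{l+2s+\beta}_\loc(\Omega)$ satisfy $\F u=G$
pointwise in $\Omega$, with $G\in C^{l+\beta+\kappa}_\loc(\Omega)$. Then
$u\in C^{l+2s+\beta+\kappa}_\loc(\Omega)$.
\end{proposition}

\begin{proof}
We localize as in \eqref{localize}, so that $v=\chi u\in C^{l+2s+\beta}(\R^n)$. Write
$j(x,M)=L_Mu(x)$. By \eqref{formulas}, \eqref{mapping} and \eqref{localize}, $j$ and
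all its $M$-derivatives belong to $C^{l+\beta}(\overline B_{2r})$ as functions of $x$,
locally uniformly in $M$. All bounds below are uniform in $|h|\leq r$ and
$\theta\in[0,1]$.

\medskip
1. For $x\in\overline B_r$, let
\[
j_{h,\theta}(x,M)=(1-\theta)\,j(x,M)+\theta\,j(x+h,M).
\]
This is $L_M$ applied at $x$ to $(1-\theta)u+\theta u(\cdot+h)\in\C$. By
Theorem~\ref{thm.key}, it has a unique minimizer $M_{h,\theta}(x)$ in $\K$. By
Lemma~\ref{lem.compact}, these minimizers lie in a compact subset of $\Sy_+$. By
uniqueness, they depend continuously on $(x,h,\theta)$.

The minimizer is a zero of
\[
\Psi(x,M)=M-DF\big(D_Mj_{h,\theta}(x,M)\big).
\]
At this zero $D_M\Psi$ is invertible, and by compactness its inverse is uniformly
bounded. Hence, for $x'$ close to $x$,
\[
|M_{h,\theta}(x)-M_{h,\theta}(x')|
\leq C\,\big|\Psi\big(x,M_{h,\theta}(x')\big)-\Psi\big(x',M_{h,\theta}(x')\big)\big| .
\]
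This bounds $M_{h,\theta}$ in $C^\beta(\overline B_r)$. For $l\geq1$, the implicit
function theorem bounds it in $C^{l+\beta}(\overline B_r)$.

\medskip
2. The function $\theta\mapsto\min_\K j_{h,\theta}(x,\cdot)$ is concave. It equals
$G(x)$ at $\theta=0$ and $G(x+h)$ at $\theta=1$. The integrand below is a
supergradient of it, so
\[
G(x+h)-G(x)=\int_0^1\Big(j\big(x+h,M_{h,\theta}(x)\big)
-j\big(x,M_{h,\theta}(x)\big)\Big)\,d\theta .
\]
Set $w=|h|^{-\kappa}\big(v(\cdot+h)-v\big)$ and
$k(x,y)=\int_0^1K_{M_{h,\theta}(x)}(y)\,d\theta$. By \eqref{localize},
\begin{equation}\label{quotient}
\frac12\int_S\Delta_\omega w(x)\,k(x,\omega)\,d\omega=R(x)\qquad\text{in }B_r,
\end{equation}
where
\[
|h|^\kappa R(x)=G(x+h)-G(x)-\int_0^1\Big(E\big(x+h,M_{h,\theta}(x)\big)
-E\big(x,M_{h,\theta}(x)\big)\Big)\,d\theta .
\]
By Step 1, $R$ and $k(\cdot,\omega)$ are bounded in $C^{l+\beta}(B_r)$, and $k$ is
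comparable to $|y|^{-n-2s}$.

\medskip
3. The derivatives of $w$ of order at most $l-1$ are bounded in $C^{2s+\beta}(\R^n)$.
Those of order $l$ belong to $C^{2s+\beta}(\R^n)$ and, since $2s>1$, are bounded in
$C^\beta(\R^n)$. Apply $\partial^\nu$, with $|\nu|=l$, to \eqref{quotient}. By
\eqref{mapping}, every term in which a derivative falls on $k$ is bounded in
$C^\beta(B_r)$. Theorem~\ref{thm.linear} then gives
\[
\|\partial^\nu v(\cdot+h)-\partial^\nu v\|_{C^{2s+\beta}(B_{r/2})}\leq C|h|^\kappa .
\]
The conclusion follows from the characterization of H\"older spaces of noninteger
order by finite differences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.interior} (1)]
The function $G(x)=g(x,u(x))$ belongs to $C^\beta_\loc$. By
Lemma~\ref{lem.classical}, the equation holds pointwise, and locally
$u\in C^{2s+\alpha}$ for some $0<\alpha<\min\{\beta,2-2s\}$.
Proposition~\ref{prop.gain}, with $l=0$, exponent $\alpha$ and $\kappa=\beta-\alpha$,
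gives $u\in C^{2s+\beta}_\loc$.

If $u\in C^{l+2s+\beta}_\loc$ with $l<m$, then $G\in C^{l+1+\beta}_\loc$, and
Proposition~\ref{prop.gain} with $\kappa=1$ gives $u\in C^{l+1+2s+\beta}_\loc$. We
conclude by induction.
\end{proof}

\section{Analyticity of convex solutions}\label{sec.analytic}

In this section $F$ and $g$ are real analytic. We already know that $u$ is smooth in
$\Omega$. By Theorem~\ref{thm.key}, so are the optimal matrix $M(x)$ and
$W(x)=D_Mj(x,M(x))$, where $j(x,M)=L_Mu(x)$. We prove analyticity at a point of
$\Omega$, which we take as the origin. The idea is to move $u$ by a translation that is
cut off away from the origin, and to show that the result depends analytically on the
translation vector.

Fix a closed polydisc $\mathcal U$ of complex symmetric matrices, centered at $M(0)$.
We take it so small that $\operatorname{Re}\det P>0$ and
$\operatorname{Re}\langle P^{-1}z,z\rangle\geq c|z|^2$ for $P\in\mathcal U$ and
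$z\in\R^n$. Choose $r$ so small that $\overline B_{4r}\subset\Omega$, that
$M(\overline B_{2r})$ lies in the interior of $\mathcal U$, and that
\begin{equation}\label{small.r}
\int_{|y|\geq2r}K_{M(x)}(y)\,dy>|g_t(x,u(x))|\qquad\text{for }x\in\overline B_r ,
\end{equation}
where $g_t$ is the derivative in the last variable. Let $v=\chi u$ and $E$ be as in
\eqref{localize}. The function $E$ is holomorphic near
$\overline B_{2r}\times\mathcal U$.

Take $\eta\in C_c^\infty(B_r)$ with $\eta(0)=1$. For small $a\in\R^n$, the map
$\Phi_a(x)=x+\eta(x)a$ is a diffeomorphism equal to the identity outside $B_r$. Define
\[
\Lambda_{a,P}\,w=\big(L_P(w\circ\Phi_a^{-1})\big)\circ\Phi_a .
\]
Fix an integer $N>n/2+2$. Let $\Y=H^N(B_{2r})$, which is a Banach algebra. Let $\X$ and
$\X_0$ be the spaces of functions in $H^{N+2s}(\R^n)$ supported in $\overline B_{4r}$
and $\overline B_r$ respectively. For the basic facts on pseudodifferential operators
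used below, see \cite[Chapter 7]{Taylor}.

\begin{lemma}\label{lem.holomorphic}
The map $(a,P)\mapsto\Lambda_{a,P}$ extends holomorphically to a neighborhood of
$\{0\}\times\mathcal U$, with values in the bounded operators from $\X$ to $\Y$.
\end{lemma}

\begin{proof}
Let $k_P(z)=(\det P)^{-1/2}\langle P^{-1}z,z\rangle^{(2-2s-n)/2}$. For real $P$ and
compactly supported $w$, two integrations by parts give
\[
L_Pw=c\,k_P*\tr(PD^2w),\qquad c^{-1}=2s(n+2s-2).
\]
Changing variables,
\[
\Lambda_{a,P}\,w(x)=c\int_{\R^n}k_P\big(\Phi_a(y)-\Phi_a(x)\big)\,(Q_{a,P}w)(y)\,dy .
\]
Here $Q_{a,P}$ is a second order differential operator, which includes the Jacobian.
Its coefficients are smooth in $y$ and holomorphic in $(a,P)$.

With $z=y-x$ we have $\Phi_a(y)-\Phi_a(x)=z+\langle b(x,y),z\rangle a$, where
$b(x,y)=\int_0^1\nabla\eta(x+t(y-x))\,dt$ is smooth and bounded. For small complex $a$
and $P$ near $\mathcal U$, the function
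\[
(x,y,z)\longmapsto k_P\big(z+\langle b(x,y),z\rangle a\big)
\]
is well defined, because the quadratic form in $k_P$ has positive real part. It is
holomorphic in $(a,P)$ and homogeneous of degree $2-2s-n$ in $z$. Its derivatives on
$|z|=1$ are uniformly bounded. It is therefore the kernel of a pseudodifferential
operator of order $2s-2$, with uniformly bounded seminorms.

Thus $\Lambda_{a,P}:\X\to\Y$ is uniformly bounded. It is weakly holomorphic in $(a,P)$
by the formula above, and hence holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.interior} (2)]
1. Let $\Y(\Sy)$ be the space of symmetric matrices with entries in $\Y$. For
$(a,w,\mathbf M)$ near $(0,v,M)$ in $\R^n\times(v+\X_0)\times\Y(\Sy)$, set
\[
J(x,P)=\Lambda_{a,P}\,w(x)+E(\Phi_a(x),P)
\]
and define $\Psi(a,w,\mathbf M)\in\Y\times\Y(\Sy)$ by
\[
\Psi(a,w,\mathbf M)(x)=\Big(J(x,\mathbf M(x))-g(\Phi_a(x),w(x)),\ \
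\mathbf M(x)-DF\big(D_PJ(x,\mathbf M(x))\big)\Big).
\]
This map is analytic. Indeed, Cauchy's formula on the distinguished boundary of
$\mathcal U$ reads
\[
J(x,\mathbf M(x))=(2\pi i)^{-n(n+1)/2}\oint J(x,P)
\prod_{i\leq k}\big(P_{ik}-\mathbf M_{ik}(x)\big)^{-1}\,dP ,
\]
and there is a similar formula for $D_PJ$. The claim then follows from
Lemma~\ref{lem.holomorphic}, since composition with an analytic function is an analytic
operation in $\Y$.

For $w=v\circ\Phi_a$ we have $J(x,P)=j(\Phi_a(x),P)$. So the equation for $u$ and
\eqref{EL} give
\begin{equation}\label{curve}
\Psi\big(a,\,v\circ\Phi_a,\,M\circ\Phi_a\big)=0 .
\end{equation}
The pair $(v\circ\Phi_a,M\circ\Phi_a)$ lies in $(v+\X_0)\times\Y(\Sy)$. It depends
continuously on $a$, because $v$ and $M$ are smooth.

\medskip
2. The derivative of $\Psi$ in $(w,\mathbf M)$ at $(0,v,M)$ sends $(\dot w,\dot M)$ to
\begin{align*}
p&=L_{M(x)}\dot w+\langle W,\dot M\rangle-g_t\,\dot w,\\
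q&=\dot M-D^2F(W)\Big(D_M^2j\,\dot M+D_P(L_P\dot w)\big|_{P=M(x)}\Big).
\end{align*}
We claim that
\begin{equation}\label{below}
\|\dot w\|_\X+\|\dot M\|_\Y\leq C\big(\|p\|_\Y+\|q\|_\Y\big).
\end{equation}
By homogeneity $D^2F(W)W=0$, so $\langle W,q\rangle=\langle W,\dot M\rangle$. Therefore
\[
\mathcal L\dot w:=L_{M(x)}\dot w-g_t\,\dot w=p-\langle W,q\rangle\qquad\text{in }B_{2r}.
\]
The operator $\mathcal L$ is elliptic of order $2s$, with principal symbol
$-c\langle M(x)\xi,\xi\rangle^s$. Since $\dot w$ is supported in $\overline B_r$,
\[
\|\dot w\|_\X\leq C\big(\|\mathcal L\dot w\|_\Y+\|\dot w\|_{L^2}\big).
\]
Moreover, $\mathcal L$ is injective on $\X_0$. Indeed, at a positive maximum point
$x\in B_r$ of $\dot w\in\X_0\subset C^2$, we have $\delta(\dot w,x,y)\leq0$ for all $y$
and $\delta(\dot w,x,y)=-2\dot w(x)$ for $|y|\geq2r$. Then $\mathcal L\dot w(x)<0$ by
\eqref{small.r}. The same argument applies to $-\dot w$.

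By compactness, the $L^2$ norm can be dropped, and this bounds $\dot w$ as in
\eqref{below}. The map \eqref{linearization} has a smooth inverse on
$\overline B_{2r}$, so the equation for $q$ now bounds $\dot M$. This proves
\eqref{below}.

\medskip
3. The spaces involved are Hilbert spaces, so by \eqref{below} the derivative has a
bounded left inverse $\mathcal R$. By the analytic implicit function theorem, the
solutions of $\mathcal R\Psi(a,w,\mathbf M)=0$ near $(0,v,M)$ form the graph of an
analytic function of $a$. By \eqref{curve}, this function is
$(v\circ\Phi_a,M\circ\Phi_a)$. Evaluating at $x=0$, we conclude that
$a\mapsto v(\Phi_a(0))=u(a)$ is real analytic near $0$.
\end{proof}

\section{Existence, convexity and uniqueness}\label{sec.existence}

We now prove Theorem~\ref{thm.global}. Convexity comes from
Proposition~\ref{prop.set}: if $w$ is convex, then $w(x+Ay)$ is jointly convex in
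$(x,A)$, and minimizing over the convex set $\A$ preserves convexity in $x$.

\begin{proposition}\label{prop.exist}
Let $\phi\in\C$ and $\M=\K$. Then \eqref{global} has a viscosity solution $u\in\C$ with
$u-\phi$ bounded.
\end{proposition}

\begin{proof}
1. Let $\nu_\epsilon$ be the restriction of $|y|^{-n-2s}dy$ to $\{|y|>\epsilon\}$, and
let $m_\epsilon$ be its mass. For convex Lipschitz $w$, define
\[
\mathcal Tw(x)=\frac1{1+m_\epsilon}\Big(\phi(x)+\inf_{A\in\A}
\int w(x+Ay)\,d\nu_\epsilon(y)\Big).
\]
The integral converges because $2s>1$, and it is at least $m_\epsilon w(x)$ by
convexity. As observed above, $\mathcal Tw$ is convex. If $w$ has the Lipschitz
constant of $\phi$, so does $\mathcal Tw$. The map $\mathcal T$ is monotone and is a
contraction for the uniform distance, and $\mathcal T\phi\geq\phi$.

Fix $A_0\in\A$ and let $\tilde\phi$ be a mollification of $\phi$. Then
$\tilde\phi-\phi$ is bounded and
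$0\leq\delta(\tilde\phi,x,y)\leq C\min\{|y|,|y|^2\}$. Hence
$L_{A_0^2}\tilde\phi\leq C_1$. If $C_2$ is so large that
$\bar u=\tilde\phi+C_2\geq\phi+C_1$, then $\mathcal T\bar u\leq\bar u$.

The iterates of $\phi$ therefore converge to a convex function $u_\epsilon$, with the
Lipschitz constant of $\phi$, such that $0\leq u_\epsilon-\phi\leq C$ uniformly in
$\epsilon$ and
\begin{equation}\label{truncated}
\inf_{A\in\A}\frac12\int\delta(u_\epsilon,x,Ay)\,d\nu_\epsilon(y)=u_\epsilon(x)-\phi(x).
\end{equation}
Along a sequence $\epsilon\to0$, $u_\epsilon$ converges locally uniformly to a function
$u\in\C$ with $0\leq u-\phi\leq C$.

\medskip
2. Fix $x$, and let $A_\epsilon$ attain the infimum in \eqref{truncated} up to an error
$\epsilon$. Since $\phi\in\C$ and $u_\epsilon-\phi$ is uniformly bounded, there is
$\rho$, independent of $\epsilon$, with $\delta(u_\epsilon,x,z)\geq1$ for
$|z|\geq\rho$. Let $e$ be a unit eigenvector for the largest eigenvalue of
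$A_\epsilon$. Integrating over $\{|y\cdot e|>\max(\rho/\|A_\epsilon\|,\epsilon)\}$
gives
\[
\min\{\|A_\epsilon\|/\rho,\ 1/\epsilon\}^{2s}\leq C .
\]
So $A_\epsilon$ stays bounded, and by Lemma~\ref{lem.compact} a subsequence converges
to some $A\in\A$. Fatou's lemma gives $L_{A^2}u(x)\leq u(x)-\phi(x)$. Hence $u$ is a
supersolution.

\medskip
3. Let $\psi$ touch $u$ strictly from above at $x$ in $\overline B_r(x)$, and let $v$
be the corresponding test function. There are maximum points $x_\epsilon\to x$ of
$u_\epsilon-\psi$ in this ball. Fix $A\in\A$. For small $\epsilon$ and $|Ay|<r/2$ we
have $\delta(u_\epsilon,x_\epsilon,Ay)\leq\delta(\psi,x_\epsilon,Ay)$. Using
\eqref{truncated} at $x_\epsilon$ and dominated convergence,
\[
u(x)-\phi(x)\leq\frac12\int_{|Ay|<r/2}\frac{\delta(\psi,x,Ay)}{|y|^{n+2s}}\,dy
+\frac12\int_{|Ay|\geq r/2}\frac{\delta(u,x,Ay)}{|y|^{n+2s}}\,dy\leq L_{A^2}v(x).
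\]
Hence $u$ is a subsolution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.global}]
Let $u$ be given by Proposition~\ref{prop.exist}. Since $\phi$ is Lipschitz,
Theorem~\ref{thm.interior} gives $u\in C^{2s+\beta}_\loc(\R^n)$ for every admissible
$\beta<1$, and so $u\in C^2$. It also gives the assertions on smoothness and
analyticity. By Theorem~\ref{thm.key}, $u$ is a pointwise solution, and hence a
viscosity solution, for every $\M$ as in \eqref{sandwich}.

It remains to prove uniqueness. Let $w$ be a viscosity solution with $w-\phi$ bounded.
Choose an affine $\ell$ such that $U=u-\ell$ is nonnegative and tends to infinity. For
$0<\epsilon<1$, the function $w-u-\epsilon U$ attains its maximum at some point $x_0$.
Let $\zeta(x)=|x-x_0|^2/(1+|x-x_0|^2)$. By \eqref{coercive},
\[
0\leq L_M\zeta(x_0)\leq C\mu(M)\leq C'L_Mu(x_0)\qquad\text{for all }M\in\Sy_+ .
\]
For $\tau>0$ and a suitable constant $c$, the function $\psi=u+\epsilon U+\tau\zeta+c$
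touches $w$ strictly from above at $x_0$ in all of $\R^n$. Therefore
\[
(w-\phi)(x_0)\leq\F\psi(x_0)\leq(1+\epsilon+C'\tau)\,\F u(x_0)
=(1+\epsilon+C'\tau)\,(u-\phi)(x_0).
\]
Letting $\tau\to0$ gives $(w-u)(x_0)\leq\epsilon\|u-\phi\|_\infty$. Hence
$w-u\leq\epsilon U+\epsilon\|u-\phi\|_\infty$ everywhere, and $w\leq u$ follows as
$\epsilon\to0$.

For the opposite inequality, touch $w$ from below by $\psi=u-\epsilon U-\tau\zeta+c$ at
a minimum point $x_0$ of $w-u+\epsilon U$. For small $\tau$ we have
$\F\psi(x_0)\geq(1-\epsilon-C'\tau)\F u(x_0)$, and we conclude in the same way.
\end{proof}

\appendix

\section{Operators satisfying the hypotheses}\label{app.examples}

Let $p$ be a nonzero symmetric homogeneous polynomial of degree $k\geq1$ in the
eigenvalues, with nonnegative coefficients, such that $F=p^{1/k}$ is concave on
$\Sy_+$. Then $F$ is real analytic, and (H1) and (H3) are clear.

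Each monomial of $p(\lambda_1^{-1},\dots,\lambda_n^{-1})$ is log-convex on the positive
orthant, and sums of log-convex functions are log-convex. Thus
$p(\lambda_1^{-1},\dots,\lambda_n^{-1})^{1/k}$ is a symmetric convex function of
$\lambda$. By Davis's theorem \cite{Davis}, a symmetric convex function of the
eigenvalues is a convex function of the matrix. This is (H2).

For $F=n\det^{1/n}$ we have $DF(\Sy_+)=\{M\in\Sy_+:\det M=1\}$, which gives the
operator of \cite{CC}. The function $F=\sigma_k^{1/k}$ is concave and homogeneous on
the whole G\aa rding cone $\Gamma_k\supset\Sy_+$, see \cite{CNS}. Hence
$\M=DF(\Gamma_k)$ satisfies \eqref{sandwich}.

\section{Two minimizers for a nonconvex function}\label{app.two}

We show that Theorem~\ref{thm.key} fails without convexity. Let $n=2$ and
$\M=\{\det M=1\}$. Take a smooth function $f\geq0$, $f\not\equiv0$, on the unit circle
that is invariant under the rotation by $\pi/2$ and vanishes near the coordinate axes.
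Take $0\leq\xi\in C_c^\infty((1,2))$, $\xi\not\equiv0$, and set
$u(x)=\xi(|x|)\big(f(x/|x|)+\epsilon\big)$. Then
\[
j(M)=L_Mu(0)=c\int_SfK_M\,d\omega+c\,\epsilon\,\mu(M).
\]
For $\epsilon>0$ the function $j$ attains a positive minimum on $\M$.

If $M_t=\operatorname{diag}(t,1/t)$, then $K_{M_t}\to0$ uniformly on the support of $f$
as $t\to\infty$. Fixing $t$ large and then $\epsilon$ small, we get $j(M_t)<j(I)$. So a
minimizer $M$ is different from $I$. Its conjugate by the rotation is $M^{-1}\neq M$,
which is a second minimizer.

\end{document}
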